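\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Global Rolling of Rough Paths:\\ a Sharp Curvature Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
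\maketitle

\begin{abstract}
Cartan's development map rolls a Euclidean rough path onto a Riemannian manifold, but the result may explode. For every $p>1$ we determine exactly which growth bounds on the curvature make this map a bijection between the two spaces of $p$-rough paths. Suppose that the curvature at distance $r$ is at most $\kappa(r)^2$ in size, and that each of its first $m$ derivatives costs at most a further factor $\lambda(r)$. These bounds rule out explosion if and only if $m>p-2$ and an explicit integral in $\kappa$ and $\lambda$ diverges. In particular, bounded curvature suffices for $p<2$ and fails for $p=2$. Along the way we prove a Hopf--Rinow theorem for rough paths and an estimate for rough integrals at the critical regularity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec.1}

The theory of rough paths, created by Lyons \cite{Ly}, gives a meaning to differential equations driven by a path of finite $p$-variation, however large $p$ is, provided that the path comes with its iterated integrals up to order $N=\lfloor p\rfloor$. One of the basic equations of geometry is of this kind. Rolling a $d$-dimensional Riemannian manifold $M$ along a path $z$ in $\R^d$, without slipping or twisting, amounts to solving
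\[
du=B_{dz}(u)
\]
on the orthogonal frame bundle $O(M)$, where the $B_a$ are the canonical horizontal vector fields. For smooth $z$ this is Cartan's development. For Brownian $z$ it is the Eells--Elworthy--Malliavin construction of Brownian motion on $M$.

Cass, Driver and Litterer \cite{CDL} developed this construction for weakly geometric rough paths with $2\le p<3$. Their final result \cite[Corollary 6.19]{CDL} asserts that rolling puts rough paths on $\R^d$ and rough paths on $M$ in one-to-one correspondence. It rests on \cite[Theorem 6.11]{CDL}, which holds until the solution explodes, and it has to be read with the same proviso. The construction has since been extended to all $p$ in \cite{CDLF}, to Banach manifolds in \cite{Bai}, and to non-geometric rough paths in \cite{ABCF}. There remains the question of when the correspondence is a true bijection on a given time interval. We call $M$ \emph{$p$-complete} when it is. For paths of finite length the corresponding property is just completeness; see \cite{EM} for a discussion in the setting of Cartan geometries.

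The closest earlier result that we know is due to Driver \cite{Dr}. It shows that rolling does not explode if $M$ is complete and the curvature tensor $\Rm$ and its first $N-1$ covariant derivatives are bounded. Weidner \cite{We} has analogous existence theorems for equations on manifolds. For general equations on a linear space, Davie \cite[Section 6]{Da} gave a sharp growth test when $p<3$, and further criteria appear in \cite{BC,LY,Yi}. For Brownian motion the role of curvature is well understood: there is no explosion if $\Ric\ge-\kappa(r)^2$ with $\int^\infty dr/\kappa(r)=\infty$, and this rate is optimal \cite{Az,Va,Hs}.

In this paper we find the corresponding sharp criterion for rough paths of every order. Let $r$ be the distance from a base point, let $m\ge0$ be an integer, and let $1\le\kappa\le\lambda$ be non-decreasing functions. Consider the complete manifolds of dimension $d\ge 2$ that satisfy
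\begin{equation}\label{e.class}
|\Sec|\le\kappa(r)^2,\qquad |\nabla^j\Ric|\le\kappa(r)^2\lambda(r)^j\quad(1\le j\le m).
\end{equation}
Theorem \ref{t.main} states that all of them are $p$-complete \emph{if and only if}
\begin{equation}\label{e.test}
m>p-2\qquad\text{and}\qquad\int_0^\infty\Lambda_p\big(\kappa(r),\lambda(r)\big)^{-(p-1)/p}\,dr=\infty,
\end{equation}
where
\begin{equation}\label{e.Lambda}
\Lambda_p(\kappa,\lambda):=\begin{cases}\kappa^p&\text{if }1<p<2,\\ \kappa^2\log(e\lambda/\kappa)&\text{if }p=2,\\ \kappa^2\lambda^{p-2}&\text{if }p>2.\end{cases}
\end{equation}
No hypothesis on the injectivity radius is made. Constant $\kappa$ and $\lambda$ give back the non-explosion of rolling proved in \cite{Dr}, with derivatives of $\Ric$ in place of derivatives of $\Rm$. When $\lambda=\kappa$ the integral is $\int^\infty\kappa^{1-p}\,dr$, which at $p=2$ is the integral in the Brownian test. The case $m=0$ shows that for $p\ge2$ the proviso about explosion cannot be removed from \cite[Corollary 6.19]{CDL} even on complete manifolds of bounded curvature.

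Section \ref{sec.2} collects the rough path theory that we need. In Section \ref{sec.3} we set up rolling and unrolling for all $p$ and state the main theorem. We also prove a Hopf--Rinow theorem, Theorem \ref{t.HR}, which characterises $p$-completeness of an individual manifold in terms of Lipschitz paths alone.

Section \ref{sec.4} proves that \eqref{e.test} is sufficient. The length $\rho=\Lambda_p^{-1/p}$ is the scale on which the metric, in harmonic coordinates, is bounded in the Besov space $B^p_{\infty,1}$. The usual rough path estimates need slightly more regularity than this, so we prove them at the endpoint. It then costs a multiple of $\rho^p$ units of control to travel a distance $\rho$, which explains the integral in \eqref{e.test}.

Section \ref{sec.5} proves necessity. We build conformal metrics on the plane in which a cheap loop turns the frame through the angle $\pi$. A driver that moves back and forth can then push its development steadily forward. When $p$ is an integer, the examples with $m=p-2$ and the logarithm in \eqref{e.Lambda} come from a self-similar loop that collects the same holonomy at each of many scales.

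Section \ref{sec.6} contains a converse for all Cartan--Hadamard manifolds, a surface of non-negative curvature that is not $p$-complete for any $p>1$, and an application to the horizontal Brownian flow. Appendix \ref{app.A} lists some facts about Besov spaces, and Appendix \ref{app.B} constructs the coordinates used in Section \ref{sec.4}.

\section{Background on rough paths}\label{sec.2}

This section fixes notation and recalls standard results, for which we refer to \cite{Ly} and \cite[Chapters 7--10]{FV}. Throughout, $p>1$, $N=\lfloor p\rfloor$, $T>0$, and $q\in(p,N+1)$ is a fixed auxiliary exponent. The letter $C$ denotes constants that may change from line to line. They depend only on $p$, on dimensions, on orders of differentiation, and on the constants named in the statement being proved.

\subsection{Basic notation}

Let $V$ be a finite dimensional Euclidean space. The signature of a Lipschitz path $z$ in $V$ is
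\[
S_N(z)_{s,t}=1+\sum_{n=1}^N Z^n_{s,t},\qquad Z^n_{s,t}=\int_{s<t_1<\dots<t_n<t}dz_{t_1}\otimes\dots\otimes dz_{t_n}.
\]
Signatures form the free nilpotent group $G^N(V)$ of step $N$, and by Chen's identity concatenation of paths corresponds to multiplication. For $\mathbf g\in G^N(V)$ let $\|\mathbf g\|$ be the least length of a path with signature $\mathbf g$. This norm is subadditive and homogeneous under dilations, and linear contractions of $V$ do not increase it. It is comparable to $\max_n|\mathbf g^n|^{1/n}$.

\begin{definition}[Rough paths]
The space $WG_p(V)$ of \textbf{weakly geometric $p$-rough paths} consists of the continuous $\ZZ:[0,T]\to G^N(V)$ with $\ZZ_0=1$ and $\|\ZZ\|_p:=\|\ZZ\|_{p;[0,T]}<\infty$. Here $\ZZ_{s,t}=\ZZ_s^{-1}\ZZ_t$ and
\[
\|\ZZ\|_{p;[s,t]}^p:=\sup_{s=t_0<\dots<t_k=t}\ \sum_i\|\ZZ_{t_i,t_{i+1}}\|^p .
\]
We identify a Lipschitz path $z$ with $S_N(z)$, and write $\|z\|_p$ for $\|S_N(z)\|_p$. Convergence of rough paths always means convergence in $q$-variation.
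\end{definition}

The function $\omega(s,t)=\|\ZZ\|^p_{p;[s,t]}$ is a control: it is continuous, superadditive and zero on the diagonal. Hence for $\eta>0$ the interval $[s,t]$ can be cut into at most $1+\omega(s,t)/\eta$ intervals on which $\omega\le\eta$. The quantity $\|z\|_p$ is invariant under reparametrisation, subadditive under concatenation, and at most the length of $z$.

\begin{lemma}[Sewing]\label{l.sew}
Let $\omega$ be a control and $\theta>1$. Suppose that $F_{s,t}=O(|t-s|^2)$, and that $|F_{s,t}-F_{s,u}-F_{u,t}|\le A\,\omega(s,t)^\theta$ for $s\le u\le t$. Then $|F_{s,t}|\le C_\theta A\,\omega(s,t)^\theta$, with $C_\theta$ depending only on $\theta$.
\end{lemma}

This is Young's maximal inequality, applied to partitions whose mesh tends to zero. All our explosive drivers are produced by the next lemma.

\begin{lemma}\label{l.concat}
Let $z^0,z^1,\dots$ be finitely or infinitely many Lipschitz paths, each with total signature $1\in G^N(V)$, and suppose that $\sum_i\|z^i\|_p^p<\infty$. Run them one after another on $[0,T)$ and put $\ZZ_T=1$. The result $\ZZ$ lies in $WG_p(V)$, and $\|\ZZ\|_p^p\le2^{p-1}\sum_i\|z^i\|_p^p$.
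\end{lemma}

\begin{proof}
While $z^i$ is being run, $\|\ZZ_t\|\le\|z^i\|_p$. This gives continuity at $T$. If $s$ and $t$ belong to different pieces, then $\ZZ_{s,t}=\ZZ_{s,s'}\ZZ_{t',t}$, where $s'$ ends the piece containing $s$ and $t'$ begins the piece containing $t$. So $\|\ZZ_{s,t}\|^p\le2^{p-1}(\|\ZZ_{s,s'}\|^p+\|\ZZ_{t',t}\|^p)$. Now sum over a partition and collect the terms belonging to each piece.
\end{proof}

\subsection{Rough differential equations}

\begin{theorem}[\cite{Ly,FV}]\label{t.std}
\leavevmode
\begin{enumerate}
\item For Lipschitz $z$ and every $n\ge1$, including $n>N$, we have $|Z^n_{s,t}|\le C_{n,p}\|z\|^n_{p;[s,t]}$. Consequently $\|z\|_{p'}\le C_{p,p'}\|z\|_p$ for $p'\ge p$.
\item Every $\ZZ\in WG_p(V)$ is a limit of Lipschitz paths $z^k$ with $\sup_k\|z^k\|_p<\infty$.
\item A sequence satisfying $\|\ZZ^k_{s,t}\|\le C|t-s|^{1/p}$ has a subsequence that converges to an element of $WG_p(V)$.
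\item Suppose that the vector fields $Y$ and all their derivatives are bounded. Then $d\mathbf Y=Y(y)\,d\ZZ$ has a unique solution, which is a weakly geometric $p$-rough path. It depends continuously on $(y_0,\ZZ)$, it is the classical solution when $\ZZ$ is Lipschitz, and it does not change if $Y$ is modified outside a neighbourhood of its trace.
\end{enumerate}
\end{theorem}

\begin{remark}[Localisation]\label{r.loc}
Smooth vector fields on a closed submanifold of a Euclidean space can be extended and cut off. The equation therefore has a maximal solution, which either exists on $[0,T]$ or leaves every compact set. In the second case we say that it \textbf{explodes}. Let $\ZZ^k\to\ZZ$. Cutting off outside a large compact set and using item 4 gives two facts.
\begin{enumerate}
\item If the solution for $\ZZ$ does not explode, then for large $k$ the solutions for $\ZZ^k$ stay in one compact set and converge to it.
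\item If the solutions for $\ZZ^k$ stay in one compact set, then the solution for $\ZZ$ does not explode.
\end{enumerate}
\end{remark}

\section{Rolling and rough completeness}\label{sec.3}

We recall smooth rolling in Subsection \ref{sub.3.1} and pass to rough paths in Subsection \ref{sub.3.2}. The main theorem is stated in Subsection \ref{sub.3.3}. From now on $(M,g)$ is a smooth connected Riemannian manifold of dimension $d\ge2$, $o\in M$, and $r(x)=\dist(o,x)$. We write $B(x,\rho)$ for geodesic balls and $\DD_\rho$ for Euclidean balls centred at the origin.

\subsection{Smooth rolling and unrolling}\label{sub.3.1}

A point of the frame bundle $\pi:O(M)\to M$ is a linear isometry $u:\R^d\to T_{\pi(u)}M$. For $a\in\R^d$, let $B_a(u)$ be the horizontal lift of $ua$. Fix a frame $u_o$ at $o$. The \textbf{development} of a Lipschitz path $z$ in $\R^d$ is $x=\pi(u)$, where
\begin{equation}\label{e.roll}
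du=B_{dz}(u),\qquad u_0=u_o.
\end{equation}
Since $|\dot x|=|\dot z|$, it exists for all time when $M$ is complete. Conversely, a Lipschitz path $x$ in $M$ starting at $o$ is \textbf{unrolled} by transporting $u_o$ in parallel along it and setting $dz=u^{-1}dx$. These operations are inverse to each other. The development of $z$ for the metric $g$ is the development of $cz$ for the metric $c^2g$.

\subsection{Rough rolling and unrolling}\label{sub.3.2}

Embed $M$ and $O(M)$ as closed submanifolds of Euclidean spaces, not necessarily isometrically, and let $E$ be the space containing $M$.

\begin{definition}
$WG_p(M,o)$ is the set of those $\XX\in WG_p(E)$, started at $o$, which are limits of Lipschitz paths in $M$ starting at $o$.
\end{definition}

For $2\le p<3$ these are the rough paths of \cite{CDL}, by Proposition 3.26 and Theorem 4.17 of that paper, except that we do not fix a control in advance. For $\ZZ\in WG_p(\R^d)$ we read \eqref{e.roll} as a rough differential equation. If its solution $\mathbf U$ does not explode, we call $\XX=\pi_*\mathbf U$ the development of $\ZZ$. The next statement is the correspondence of \cite{CDL}, in a form valid for all $p$; compare \cite[Remark 3.10]{CDLF}.

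\begin{proposition}\label{p.bij}
Unrolling extends to a continuous injection $WG_p(M,o)\to WG_p(\R^d)$. Its image is the set of $\ZZ$ for which \eqref{e.roll} does not explode. On that set development is its continuous inverse.
\end{proposition}

\begin{proof}
For Lipschitz $x$, the pair $(u,z)$ solves an equation driven by $x$ whose coefficients are smooth functions of $u$. Suppose that $x^k\to\XX$. The fibres of $\pi$ are compact, so the frames $u^k$ stay in one compact set. By Theorem \ref{t.std}, $z^k$ converges to some $\ZZ\in WG_p(\R^d)$, which depends only on $\XX$ and does so continuously. Since $u^k$ solves \eqref{e.roll} with driver $z^k$, Remark \ref{r.loc} shows that $\ZZ$ does not explode and has development $\XX$.

Conversely, suppose that $\ZZ$ does not explode, and take Lipschitz $z^k\to\ZZ$. By Remark \ref{r.loc} their developments $x^k$ converge to the development $\XX$ of $\ZZ$. So $\XX\in WG_p(M,o)$, and $\XX$ unrolls to $\lim z^k=\ZZ$. The same remark gives the continuity of development.
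\end{proof}

\begin{definition}
$M$ is \textbf{$p$-complete} if \eqref{e.roll} does not explode for any $\ZZ\in WG_p(\R^d)$. Equivalently, development is a bijection from $WG_p(\R^d)$ onto $WG_p(M,o)$.
\end{definition}

This property does not depend on $T$. Nor does it depend on $u_o$, since we may rotate the driver and precede it by a Lipschitz path.

\begin{theorem}[Rough Hopf--Rinow theorem]\label{t.HR}
$M$ is $p$-complete if and only if, for each $A>0$, the developments of all Lipschitz paths with $\|z\|_p\le A$ stay in one compact set. In particular, a $p'$-complete manifold is $p$-complete for $1<p\le p'$.
\end{theorem}

\begin{proof}
The condition is sufficient by item 2 of Theorem \ref{t.std} and Remark \ref{r.loc}. Suppose that it fails for some $A$. Then there are $z^k$ with $\|z^k\|_p\le A$ whose developments leave the $k$-th set of a compact exhaustion of $M$. Use $t+\|z^k\|^p_{p;[0,t]}$ as a new time parameter and rescale it linearly to $[0,T]$. The paths remain Lipschitz and now satisfy $\|S_N(z^k)_{s,t}\|\le C|t-s|^{1/p}$, with $C$ independent of $k$. A subsequence converges to some $\ZZ\in WG_p(\R^d)$, and $\ZZ$ must explode by Remark \ref{r.loc}. The last assertion follows from item 1 of Theorem \ref{t.std}.
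\end{proof}

\subsection{The curvature criterion}\label{sub.3.3}

The function $\Lambda_p$ of \eqref{e.Lambda} is defined for all numbers $0<\kappa\le\lambda$. It is non-decreasing in each variable and homogeneous of degree $p$, and it satisfies $\kappa^p\le\Lambda_p\le\lambda^p$. In particular,
\begin{equation}\label{e.norm}
\Lambda_p(\kappa,\lambda)=1\quad\Longrightarrow\quad\kappa\le1\le\lambda .
\end{equation}

\begin{notation}
Given non-decreasing functions $1\le\kappa\le\lambda$ on $[0,\infty)$, put
\[
\rho(r):=\Lambda_p\big(\kappa(r),\lambda(r)\big)^{-1/p}.
\]
Then $\rho$ is non-increasing with values in $(0,1]$, and the integral in \eqref{e.test} is $\int_0^\infty\rho^{p-1}\,dr$.
\end{notation}

\begin{theorem}[Main theorem]\label{t.main}
Let $p>1$, let $d\ge2$ and $m\ge0$ be integers, and let $1\le\kappa\le\lambda$ be non-decreasing functions on $[0,\infty)$.
\begin{enumerate}
\item If $m>p-2$ and $\int_0^\infty\rho^{p-1}dr=\infty$, then every complete $d$-dimensional manifold satisfying \eqref{e.class} is $p$-complete. Thus development is a homeomorphism from $WG_p(\R^d)$ onto $WG_p(M,o)$.
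\item If $m\le p-2$ or $\int_0^\infty\rho^{p-1}dr<\infty$, then there is a complete smooth metric on $\R^d$ that satisfies \eqref{e.class} and is not $p$-complete. It can be chosen uniformly equivalent to the Euclidean metric and with $|\nabla^j\Rm|\le\kappa(r)^2\lambda(r)^j$ for $0\le j\le m$.
\end{enumerate}
\end{theorem}

\begin{example}
Bounded sectional curvature implies $p$-completeness of a complete manifold exactly when $p<2$. Bounded sectional curvature together with $|\nabla\Ric|\le C\exp(r^b)$ implies $2$-completeness exactly when $b\le2$. For an Einstein manifold we may take $\lambda=\kappa$ and any $m$, so the bound $|\Sec|\le C(1+r)^{2/(p-1)}$ is enough for each $p$.
\end{example}

\section{Global existence}\label{sec.4}

In this section we prove item 1 of Theorem \ref{t.main}. Subsection \ref{sub.4.1} contains the analytic estimates, and Subsection \ref{sub.4.2} applies them to rolling. We write $\Bs^s$ for the Besov space $B^s_{\infty,1}$, with norm
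\[
\|f\|_{\Bs^s}=\sum_{k\ge0}2^{ks}\|f_{[k]}\|_\infty,
\]
where $f=\sum_kf_{[k]}$ is the Littlewood--Paley decomposition. Its properties are listed in Lemma \ref{l.besov}.

\subsection{Integration at the critical regularity}\label{sub.4.1}

The standard theory integrates one-forms of class $\operatorname{Lip}^\gamma$ with $\gamma>p-1$. For the sharp criterion we need the following endpoint estimate.

\begin{proposition}\label{p.int}
Let $\alpha$ be a smooth vector-valued one-form on $V$ and let $w$ be a Lipschitz path in $V$. Suppose that $\|\alpha\|_{\Bs^{p-1}}\le A$ and $\|w\|_p\le A$. Then $y=\int\alpha(dw)$ satisfies $\|y\|_p\le C\|w\|_p$.
\end{proposition}

\begin{proof}
Throughout the proof $h=\|w\|_{p;[s,t]}\le A$, where $[s,t]$ is the interval under consideration. Thus $h^p$ is a control. It suffices to show that $|Y^n_{s,t}|\le Ch^n$ for $n\le N$.

For a polynomial one-form $P$ of degree less than $N$, put $|P|_h=\sum_jh^j|D^jP(w_s)|$. If $[u,v]\subset[s,t]$ and $n\le N$, then
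\begin{equation}\label{e.poly}
\Big|\int_{u<t_1<\dots<t_n<v}P_1(dw_{t_1})\otimes\dots\otimes P_n(dw_{t_n})\Big|\le Ch^n\prod_{i=1}^n|P_i|_h .
\end{equation}
To see this, translate and dilate so that $w_s=0$ and $h=1$, and expand each $P_i$ about $w_u$, noting that $|w_u|\le1$. By the shuffle identity the integral is a linear combination of iterated integrals of $w$ of bounded order. These are bounded by item 1 of Theorem \ref{t.std}.

\textbf{Step 1: the first level.} For a smooth one-form $\beta$, let $T_s\beta$ be its Taylor polynomial of degree $N-1$ at $w_s$, and put $F_{s,t}(\beta)=\int_s^t(\beta-T_s\beta)(dw)$. For $s\le u\le t$,
\[
F_{s,t}-F_{s,u}-F_{u,t}=\int_u^t(T_u\beta-T_s\beta)(dw),\qquad|T_u\beta-T_s\beta|_h\le C\|D^N\beta\|_\infty h^N .
\]
Since $N+1>p$, estimate \eqref{e.poly} and Lemma \ref{l.sew} give
\begin{equation}\label{e.F}
|F_{s,t}(\beta)|\le C\|D^N\beta\|_\infty h^{N+1}.
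\end{equation}
Now take $\beta=\alpha_{[k]}$ and put $a_k=2^{k(p-1)}\|\beta\|_\infty$, so that $\sum_ka_k\le A$. Bernstein's inequality gives $\|D^j\beta\|_\infty\le Ca_k2^{k(j+1-p)}$. Therefore
\begin{equation}\label{e.two}
\begin{aligned}
|F_{s,t}(\beta)|&\le Ca_k2^{-kp}(2^kh)^{N+1},\\
\Big|\int_s^tT_s\beta(dw)\Big|&\le Ca_k2^{-kp}\sum_{j=1}^N(2^kh)^j .
\end{aligned}
\end{equation}
If $2^kh\le1$, the first bound is at most $Ca_kh^p$.

If $2^kh>1$, cut $[s,t]$ into at most $2(2^kh)^p$ intervals on which $w$ has $p$-variation at most $2^{-k}$. By \eqref{e.two}, the integral of $\beta$ over each of them is at most $Ca_k2^{-kp}$. Hence $|\int_s^t\beta(dw)|\le Ca_kh^p$. The second bound in \eqref{e.two} is also at most $Ca_kh^p$, because $N\le p$.

In both cases $|F_{s,t}(\alpha_{[k]})|\le Ca_kh^p$. The series $\sum_k\alpha_{[k]}$ converges in $C^{N-1}_b$, so we may sum over $k$ and obtain
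\begin{equation}\label{e.level1}
\|\alpha\|_{C^{N-1}_b}\le C,\qquad\Big|y_t-y_s-\int_s^tT_s\alpha(dw)\Big|\le Ch^p .
\end{equation}
This completes the proof when $N=1$.

\textbf{Step 2: the higher levels.} Let $N\ge2$, and let $P_s$ be the Taylor polynomial of $\alpha$ of degree $N-2$ at $w_s$. Write $I^n_{u,v}(P)$ for the $n$-th iterated integral of $\int P(dw)$ over $[u,v]$. For $s\le u\le v\le t$ we have $|P_u|_h\le C$ and $|P_u-P_s|_h\le Ch^{N-1}$. So \eqref{e.poly} gives
\begin{equation}\label{e.I}
|I^n_{u,v}(P_s)|\le Ch^n,\qquad|I^n_{u,t}(P_u)-I^n_{u,t}(P_s)|\le Ch^{N+n-1}.
\end{equation}
We show by induction on $n\le N$ that $E^n_{s,t}:=Y^n_{s,t}-I^n_{s,t}(P_s)$ satisfies $|E^n_{s,t}|\le Ch^N$. Together with \eqref{e.I}, this gives $|Y^n_{s,t}|\le Ch^n$.

The case $n=1$ follows from \eqref{e.level1} and \eqref{e.poly}. For $n\ge2$, Chen's identity gives
\begin{align*}
E^n_{s,t}-E^n_{s,u}-E^n_{u,t}={}&\sum_{i=1}^{n-1}\Big[Y^i_{s,u}\otimes Y^{n-i}_{u,t}-I^i_{s,u}(P_s)\otimes I^{n-i}_{u,t}(P_s)\Big]\\&+I^n_{u,t}(P_u)-I^n_{u,t}(P_s).
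\end{align*}
By the induction hypothesis and \eqref{e.I}, every factor in the sum is $O(h)$, and corresponding factors differ by $O(h^N)$. The last difference is $O(h^{N+1})$ because $n\ge2$. The right-hand side is therefore $O(h^{N+1})$. As $E^n_{s,t}=O(|t-s|^2)$, Lemma \ref{l.sew} yields $|E^n_{s,t}|\le Ch^{N+1}\le Ch^N$.
\end{proof}

The next proof borrows the rescaling device from the Picard iteration in \cite{Ly}.

\begin{corollary}\label{c.ode}
Let $Y$ be a smooth family of vector fields on a Euclidean space with $\|Y\|_{\Bs^{p-1}}\le A$. There are constants $\varepsilon,C>0$, depending only on $A$, $p$ and the dimensions, with the following property. If $z$ is Lipschitz, $\|z\|_p\le\varepsilon$ and $dy=Y(y)\,dz$, then $\|(z,y)\|_p\le C\|z\|_p$.
\end{corollary}

\begin{proof}
The function $\nu(t)=\|(z,y)\|_{p;[0,t]}$ is continuous and vanishes at $0$. Let $0<\delta<1$ and suppose that $\nu(t)\le\delta$. On $[0,t]$ the path $w=(z/\delta,y)$ satisfies
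\[
\|w\|_p=\delta^{-1}\|(z,\delta y)\|_p\le\delta^{-1}\nu(t)\le1 .
\]
The integral along $w$ of the one-form $(da,Y(b)\,da)$, in the variables $(a,b)$, has the same increments as $(z,y)/\delta$. Proposition \ref{p.int} therefore gives $\nu(t)\le C_1\|(z,\delta y)\|_{p;[0,t]}$, with $C_1$ independent of $\delta$.

Replacing $y$ by $\delta y$ multiplies each iterated integral that involves $y$ by a factor of at most $\delta$. Hence
\[
\|(z,\delta y)\|_{p;[0,t]}\le C_2\big(\|z\|_p+\delta^{1/N}\nu(t)\big).
\]
Choose $\delta$ so that $C_1C_2\delta^{1/N}\le1/2$. Then $\nu(t)\le\delta$ implies $\nu(t)\le2C_1C_2\|z\|_p$. With $\varepsilon=\delta/(4C_1C_2)$, continuity shows that $\nu$ never reaches $\delta$.
\end{proof}

\subsection{The cost of leaving a ball}\label{sub.4.2}

The geometric input is the following lemma, which is proved in Appendix \ref{app.B}.

\begin{lemma}[Coordinates]\label{l.coord}
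There are $\delta,C>0$, depending only on $d$ and $p$, with the following property. Let $M$ be complete and $x\in M$. Let $0<\kappa\le\lambda$ be numbers with $\Lambda_p(\kappa,\lambda)=1$, and suppose that on $B(x,1)$
\[
|\Sec|\le\kappa^2,\qquad|\nabla^j\Ric|\le\kappa^2\lambda^j\quad(1\le j\le N-1).
\]
Then there are a local diffeomorphism $F:\DD_1\to B(x,1/2)$ with $F(0)=x$ and a smooth metric $\tilde G$ on $\R^d$ such that
\[
\tilde G=\delta^{-2}F^*g\ \text{ on }\DD_1,\qquad\tfrac12I\le\tilde G\le2I,\qquad\|\Gamma\|_{\Bs^{p-1}}\le C,
\]
where $\Gamma$ denotes the Christoffel symbols of $\tilde G$.
\end{lemma}

\begin{corollary}\label{c.local}
There is $\varepsilon=\varepsilon(d,p)>0$ such that, under the hypotheses of Lemma \ref{l.coord}, the development of a Lipschitz path with $\|z\|_p\le\varepsilon$ from any frame at $x$ stays in $B(x,1/2)$.
\end{corollary}

\begin{proof}
Develop $z'=z/\delta$ in $(\R^d,\tilde G)$, starting from the corresponding frame at $0$. The position $y$ and the frame matrix $\xi$ solve
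\[
dy=\xi\,dz',\qquad d\xi=-\Gamma(y)(\xi\,dz')\,\xi .
\]
Since $\xi$ is $\tilde G$-orthonormal, its operator norm is at most $\sqrt2$. We may therefore multiply the coefficients by a fixed cut-off function of $\xi$ without changing the solution. By Lemma \ref{l.besov} the coefficients are then bounded in $\Bs^{p-1}$. For small $\varepsilon$, Corollary \ref{c.ode} gives $|y_t|\le C\varepsilon/\delta<1$. So $F(y)$ is the development of $z$ in $M$.
\end{proof}

\begin{theorem}[A priori bound]\label{t.apriori}
Let $M$ be complete and satisfy \eqref{e.class} with $m>p-2$. If the development of a Lipschitz path $z$ reaches distance $R\ge2$ from $o$, then
\[
\int_2^R\rho(r)^{p-1}\,dr\le\varepsilon^{-p}\,\|z\|_p^p,
\]
where $\varepsilon=\varepsilon(d,p)$ is the constant of Corollary \ref{c.local}.
\end{theorem}

\begin{proof}
The integer $m$ is at least $N-1$. Let $\omega(s,t)=\|z\|^p_{p;[s,t]}$, let $\tau_n$ be the first time at which the development $x$ reaches distance $n$, and put $\rho_n=\rho(n+2)\le1$.

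Let $0\le n<\lfloor R\rfloor$ and $s\in[\tau_n,\tau_{n+1}]$. Then $r\le n+2$ on $B(x_s,\rho_n)$. By the homogeneity of $\Lambda_p$, the metric $\rho_n^{-2}g$ satisfies the hypotheses of Lemma \ref{l.coord} at $x_s$, with the numbers $\rho_n\kappa(n+2)$ and $\rho_n\lambda(n+2)$. Corollary \ref{c.local} shows that
\[
\omega(s,t)\le(\varepsilon\rho_n)^p\quad\Longrightarrow\quad\dist(x_s,x_t)\le\rho_n/2 .
\]
Cut $[\tau_n,\tau_{n+1}]$ into at most $1+\omega(\tau_n,\tau_{n+1})(\varepsilon\rho_n)^{-p}$ such intervals. Since $\dist(x_{\tau_n},x_{\tau_{n+1}})\ge1$, we obtain
\[
1\le\frac{\rho_n}{2}\Big(1+\frac{\omega(\tau_n,\tau_{n+1})}{(\varepsilon\rho_n)^p}\Big),\qquad\text{and so}\qquad\omega(\tau_n,\tau_{n+1})\ge\varepsilon^p\rho_n^{p-1}.
\]
Sum over $n$, using the superadditivity of $\omega$ and the monotonicity of $\rho$.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{t.main}]
The integral diverges, so Theorem \ref{t.apriori} confines the developments of all Lipschitz paths with $\|z\|_p\le A$ to one closed ball. That ball is compact because $M$ is complete. Now apply Theorem \ref{t.HR} and Proposition \ref{p.bij}.
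\end{proof}

\section{Explosion}\label{sec.5}

In this section we prove item 2 of Theorem \ref{t.main}. Subsection \ref{sub.5.1} shows how loops that reverse the frame lead to explosion. Such loops are constructed in Subsection \ref{sub.5.2}, and they are fitted to the given curvature bounds in Subsection \ref{sub.5.3}.

\subsection{Conformal metrics on the plane}\label{sub.5.1}

Identify $\R^2$ with $\mathbb C$ and consider the metric $e^{2\varphi}|dx|^2$. Its curvature is $K=-e^{-2\varphi}\Delta\varphi$. Each component of $\nabla^jK$ is a sum of terms $e^{-2\varphi}\,D^{i_0}\Delta\varphi\,D^{i_1}\varphi\cdots D^{i_l}\varphi$ with $i_0+\dots+i_l=j$. Consequently, for $\eta,\mu>0$,
\begin{equation}\label{e.K}
\left.\begin{aligned}\|D^j\varphi\|_\infty&\le C\mu^j\\ \|D^j\Delta\varphi\|_\infty&\le C\eta\mu^j\end{aligned}\right\}\ (0\le j\le m)\quad\Longrightarrow\quad|\nabla^jK|\le C\eta\mu^j\quad(0\le j\le m).
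\end{equation}

Put ${*d}\varphi=\partial_1\varphi\,dx_2-\partial_2\varphi\,dx_1$. A vector field $v$ along a path $x$ is parallel when $dv=-(d\varphi+i\,{*d}\varphi)(dx)\,v$. So a parallel oriented frame is multiplication by $e^{-\varphi(x)-i\psi}$, and the unrolled path $z$ is given by
\begin{equation}\label{e.unroll}
d\psi={*d}\varphi(dx),\qquad dz=e^{\varphi(x)+i\psi}\,dx .
\end{equation}
For a closed polygonal path $\gamma$ with winding number function $W_\gamma$, Green's formula reads
\begin{equation}\label{e.green}
\int_\gamma{*d}\varphi=\int_{\R^2}W_\gamma(y)\,\Delta\varphi(y)\,dy .
\end{equation}

\begin{definition}
Let $R_0=N+3$. A \textbf{turning pair} with constant $A$ consists of a function $\varphi\in C_c^\infty(\DD_{R_0})$ and a Lipschitz loop $\gamma$ in $\DD_{R_0}$, based at $0$, such that
\[
\int_\gamma{*d}\varphi=\pi,\qquad\|\varphi\|_{\Bs^p}\le A,\qquad\|\gamma\|_p\le A .
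\]
\end{definition}

Two copies of a turning pair let a driver with trivial signature move the development forward.

\begin{lemma}\label{l.block}
Let $(\varphi,\gamma)$ be a turning pair with constant $A$. Put $c_1=R_0+2R_0i$, $c_2=c_1+2R_0$ and $\hat\varphi=\varphi(\cdot-c_1)+\varphi(\cdot-c_2)$. There is a Lipschitz path $z$, with total signature $1\in G^N(\R^2)$ and $\|z\|_p\le C$, whose development for $e^{2\hat\varphi}|dx|^2$ has the following properties. Started at $0$ with the standard frame, it stays in the strip $0\le\operatorname{Re}x\le4R_0$ and ends at $4R_0$ with the standard frame.
\end{lemma}

\begin{proof}
Let $\sigma$ be the path that goes along straight segments from $0$ to $R_0$ to $c_1$, follows $c_1+\gamma$, and then goes along straight segments from $c_1$ to $R_0$ to $2R_0$. Then $\|\sigma\|_p\le C$. The function $\hat\varphi$ vanishes on $\{\operatorname{Im}x\le R_0\}$ and the two vertical segments cancel, so $\psi$ increases by $\pi$ along $\sigma$.

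Let $\zeta$ be the path obtained by unrolling $\sigma$. Apply Proposition \ref{p.int} to the one-form $(dx,d\hat\varphi+i\,{*d}\hat\varphi)$ to get $\|(\sigma,\hat\varphi(\sigma)+i\psi)\|_p\le C$. In particular this path stays in a fixed bounded set. Apply the proposition again, to the one-form $e^{\xi}dx$ in the variables $(x,\xi)\in\mathbb C^2$, cut off outside that set. By \eqref{e.unroll} this gives $\|\zeta\|_p\le C$.

The frame at the end of $\sigma$ is $-1$. Starting from this frame, the translated path $2R_0+\sigma$ unrolls to $-\zeta$ and ends at $4R_0$ with the standard frame.

It remains to correct the signature. The element $\mathbf g=S_N(\zeta)^{-1}S_N(-\zeta)^{-1}$ has bounded norm and its first level is zero. So for some integer $J\le C$ the element $\exp(J^{-1}\log\mathbf g)$ is the signature of a closed loop $\eta$ of length at most $1$. Let $z$ be $\zeta$, followed by $J$ copies of $\eta$, followed by $-\zeta$. Its signature is $1$, and $\|z\|_p\le2\|\zeta\|_p+J$. The copies of $\eta$ are developed in the flat unit disc about $2R_0$, so they change neither the position nor the frame.
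\end{proof}

\begin{proposition}\label{p.chain}
Let $(\varphi_i,\gamma_i)$, $i\ge0$, be turning pairs with a common constant $A$, and let $K_i$ be the curvature of $e^{2\varphi_i}|dx|^2$. Let $\ell_i>0$ satisfy
\[
\sum_i\ell_i=\infty,\qquad\sum_i\ell_i^p<\infty,
\]
and put $a_i=4R_0\sum_{k<i}\ell_k$. Then there is a smooth metric $e^{2\Phi}|dx|^2$ on the plane, with $|\Phi|\le C_0=C_0(A,p)$, that is not $p$-complete. It is flat for $\operatorname{Re}x\le0$, and
\begin{equation}\label{e.strip}
|\nabla^jK|\le\ell_i^{-j-2}\sup|\nabla^jK_i|\qquad\text{for }a_i\le\operatorname{Re}x\le a_{i+1},\quad j\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Take $\hat\varphi_i$ and $z^i$ from Lemma \ref{l.block}, and set $\Phi(x)=\sum_i\hat\varphi_i\big((x-a_i)/\ell_i\big)$. The $i$-th term is supported inside the $i$-th strip, and $a_i\to\infty$. So $\Phi$ is smooth and bounded, and \eqref{e.strip} follows by scaling. By Lemma \ref{l.concat}, the paths $\ell_iz^i$ concatenate to an element of $WG_p(\R^2)$. Its development visits every $a_i$ before time $T$, and therefore explodes.
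\end{proof}

\subsection{Construction of turning pairs}\label{sub.5.2}

Let $\mathsf a$ and $\mathsf b$ be unit steps in the directions $1$ and $i$, and read words in these letters as lattice paths starting at $0$. Define
\begin{equation}\label{e.word}
\mathsf w_1=\mathsf a\mathsf b\mathsf a^{-1}\mathsf b^{-1},\qquad\mathsf w_{j+1}=\mathsf a\,\mathsf w_j\,\mathsf a^{-1}\mathsf w_j^{-1},\qquad\mathsf w=\mathsf w_N .
\end{equation}
The loop $\mathsf w$ is a commutator of weight $N+1$, so its signature in $G^N(\R^2)$ is $1$. It lies in $[0,N]\times[0,1]$. Since $W_{\mathsf w_{j+1}}(y)=W_{\mathsf w_j}(y-1)-W_{\mathsf w_j}(y)$, it winds once around $c_+=N-\frac12+\frac i2$. It does not wind around $c_-=c_++1$. Fix a function $\beta\in C_c^\infty(\DD_{1/8})$ with integral $1$.

\begin{lemma}[One scale]\label{l.one}
For each $\mu\ge1$ there is a turning pair, with constant depending only on $p$, such that $|\nabla^jK|\le C\mu^{j+2-p}$ for $0\le j\le m$.
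\end{lemma}

\begin{proof}
Fix $f\in C_c^\infty(\DD_{N+2})$ with $\Delta f=\pi\beta(\cdot-c_+)$ on $\DD_{N+1}$, for instance a Newtonian potential multiplied by a cut-off function. By \eqref{e.green}, $\int_{\mathsf w}{*d}f=\pi$. Let $J=\lceil\mu^p\rceil$ and $\varphi(x)=J^{-1}f(\mu x)$, and let $\gamma$ be the loop $\mu^{-1}\mathsf w$ repeated $J$ times. Then $\int_\gamma{*d}\varphi=\pi$, and $\|\gamma\|_p^p\le CJ\mu^{-p}\le C$ by Lemma \ref{l.concat}. Also $\|D^j\varphi\|_\infty\le C\mu^{j-p}$. The Besov bound follows from item 5 of Lemma \ref{l.besov}, and the curvature bound from \eqref{e.K}.
\end{proof}

For integer $p$ we can spread the holonomy over $n$ scales, and so gain a factor $1/n$ in the curvature.

\begin{lemma}[Many scales]\label{l.many}
Let $p=N\ge2$ be an integer. There is $L=L(N)>1$ such that for each $n\ge1$ there is a turning pair, with constant depending only on $N$, that satisfies
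\[
\|D^j\varphi\|_\infty\le C\max_{1\le k\le n}L^{(j-N)k},\qquad\|D^j\Delta\varphi\|_\infty\le\frac Cn\max_{1\le k\le n}L^{(j+2-N)k}\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Choose an integer $L\ge16(N+1)$ such that $L^N-L$ is at least the number of steps in $\mathsf w$. Both of these numbers are even. By appending factors $\mathsf a\mathsf a^{-1}$ we may assume that $\mathsf w$ has exactly $L^N-L$ steps. Let $\mathcal G_k$ be the union of the horizontal and vertical lines through the points of $L^{-k}\mathbb Z^2$.

\textbf{Step 1: the loop.} Put $\gamma_0=\mathsf a\mathsf a^{-1}$. To obtain $\gamma_k$ from $\gamma_{k-1}$, insert a translate of $L^{-k}\mathsf w$ at the beginning of every step, and divide the step itself into $L$ equal parts. We call the inserted loops the loops of \emph{stage $k$}. The path $\gamma_k$ lies in $\mathcal G_k$ and has $2L^{Nk}$ steps of length $L^{-k}$. There are $2L^{N(k-1)}$ loops of stage $k$. Let $\gamma=\gamma_n$.

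A loop of stage $j$ lies within $(N+1)L^{-j}\le L^{1-j}/16$ of its base point, which is on $\gamma_{j-1}$. Summing over $j>k$, we find that for $0\le k\le n$
\begin{equation}\label{e.near}
\begin{gathered}\text{$\gamma$, and the convex hull of each loop of stage greater than $k$,}\\ \text{lie within $L^{-k}/8$ of $\gamma_k\subset\mathcal G_k$.}\end{gathered}
\end{equation}

Parametrise $\gamma$ on $[0,2]$ at constant speed, and say that the intervals $[lL^{-Nk},(l+1)L^{-Nk}]$ have generation $k$. For $k\le n$, such an interval corresponds to a step of $\gamma_k$. The inserted loops have trivial signature, so the signature of $\gamma$ over the interval is that of the step, and has norm $L^{-k}$. For $k>n$, the path is a segment of length at most $L^{-k}$ on each such interval.

Suppose that $L^{-Nk}\le t-s<L^{-N(k-1)}$. Apart from its endpoints, $[s,t]$ is a union of non-overlapping intervals of generations $j\ge k$, with at most $2L^N$ of each generation. Subadditivity gives
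\[
\|S_N(\gamma)_{s,t}\|\le2L^N\sum_{j\ge k}L^{-j}\le C|t-s|^{1/N}.
\]
Hence $\|\gamma\|_N\le C$, uniformly in $n$.

\textbf{Step 2: the holonomy at one scale.} Let $f$ be a smooth $L\mathbb Z^2$-periodic solution of
\[
\Delta f=\sum_{v\in L\mathbb Z^2}\big[\beta(\cdot-v-c_+)-\beta(\cdot-v-c_-)\big].
\]
It exists because the right-hand side has mean zero. For $1\le k\le n$ put $f_k(x)=f(L^kx)$. Then $\Delta f_k$ consists of bumps of mass $\pm1$, supported in the discs of radius $L^{-k}/8$ about the points $v+L^{-k}c_\pm$, $v\in L^{1-k}\mathbb Z^2$. These points are centres of squares of $\mathcal G_k$. By \eqref{e.near}, the discs are at distance at least $L^{-k}/4$ from $\gamma$.

We compute $\int_\gamma{*d}f_k$ by \eqref{e.green}. The function $W_\gamma$ is the sum of the winding numbers of $\gamma_{k-1}$ and of the loops of stage at least $k$.
\begin{itemize}
\item The two discs attached to a point $v$ lie in the same square of $\mathcal G_{k-1}$. So $\gamma_{k-1}$ contributes $0$.
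\item A loop of stage $k$ based at $v$ winds once around the disc centred at $v+L^{-k}c_+$, and around no other disc. So it contributes $1$.
\item By \eqref{e.near}, loops of later stages wind around none of the discs.
\end{itemize}
Therefore $\int_\gamma{*d}f_k=2L^{N(k-1)}$.

\textbf{Step 3: the conformal factor.} By mollifying an indicator function, choose $\chi_k$ equal to $1$ within distance $L^{-k}$ of $\gamma$, equal to $0$ beyond distance $2L^{-k}$, and with $\|D^j\chi_k\|_\infty\le CL^{jk}$. Put
\[
\varphi_k=L^{-Nk}\chi_kf_k,\qquad\varphi=\frac{\pi L^N}{2n}\sum_{k=1}^n\varphi_k .
\]
Step 2 gives $\int_\gamma{*d}\varphi_k=2L^{-N}$, so $\int_\gamma{*d}\varphi=\pi$. Both $\gamma$ and the support of $\varphi$ lie in $\DD_2$. We have $\|D^j\varphi_k\|_\infty\le CL^{(j-N)k}$. This gives the stated bound on $D^j\varphi$. By item 5 of Lemma \ref{l.besov} it also gives $\|\varphi_k\|_{\Bs^N}\le C$, and hence $\|\varphi\|_{\Bs^N}\le C$.

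Finally, $\varphi_k$ is harmonic where $\dist(\cdot,\gamma)<L^{-k}/4$. So $\Delta\varphi_k$ is supported in
\[
\{L^{-k}/4\le\dist(\cdot,\gamma)\le2L^{-k}\}.
\]
These sets are disjoint for different $k$, and the bound on $D^j\Delta\varphi$ follows.
\end{proof}

\begin{corollary}\label{c.pair}
Let $0<\kappa\le\lambda$ be numbers with $\Lambda_p(\kappa,\lambda)=1$. There is a turning pair, with constant depending only on $p$, such that $|\nabla^jK|\le C\kappa^2\lambda^j$ for $0\le j\le m$.
\end{corollary}

\begin{proof}
Recall \eqref{e.norm}. If $p<2$, then $\kappa=1$ and we use Lemma \ref{l.one} with $\mu=1$. If $p>2$, then $\kappa^2=\lambda^{2-p}$ and we use Lemma \ref{l.one} with $\mu=\lambda$.

Let $p=2$ and put $t=\kappa^{-2}\ge1$. Then $\log\lambda=t-1-\frac12\log t\ge(t-1)/2$. Take $n=1+\lfloor(t-1)/(2\log L)\rfloor$, so that $L^n\le L\lambda$ and $1/n\le C\kappa^2$. Lemma \ref{l.many} and \eqref{e.K} give $|\nabla^jK|\le Cn^{-1}L^{jn}\le C\kappa^2\lambda^j$.
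\end{proof}

\subsection{The counterexamples}\label{sub.5.3}

\begin{proof}[Proof of item 2 of Theorem \ref{t.main}]
It is enough to find a metric on the plane as in Proposition \ref{p.chain} such that, with $o=0$,
\begin{equation}\label{e.goal}
|\nabla^jK|\le\tfrac12\kappa(r)^2\lambda(r)^j\qquad(0\le j\le m).
\end{equation}
Indeed, such a metric is uniformly equivalent to the Euclidean one, and hence complete. In the Hilbert--Schmidt norm, $|\nabla^j\Ric|\le|\nabla^j\Rm|=2|\nabla^jK|$. Taking the product with $\R^{d-2}$ preserves explosion, and it preserves the bounds because $\kappa$ and $\lambda$ are non-decreasing.

\textbf{Case 1: $m\le p-2$.} By Theorem \ref{t.HR} we may assume that $p=m+2$. Let $\ell_i=1/(i+1)$, and take the turning pair of Lemma \ref{l.many} with $n=n_i$. By \eqref{e.K} with $\mu=1$, we have $|\nabla^jK_i|\le C/n_i$ for $j\le m$. Choose $n_i$ so large that $C\ell_i^{-m-2}/n_i\le1/2$. Then \eqref{e.strip} gives \eqref{e.goal}, since $1\le\kappa\le\lambda$.

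\textbf{Case 2: $\int_0^\infty\rho^{p-1}dr<\infty$.} Let $C_0$ be the bound in Proposition \ref{p.chain} for the turning pairs of Corollary \ref{c.pair}, and put $c=e^{-C_0}$. With $C_1\ge1$ to be chosen, define recursively
\[
a_0=0,\qquad\rho_i=\rho(ca_i),\qquad\ell_i=C_1\rho_i,\qquad a_{i+1}=a_i+4R_0\ell_i .
\]
Since $\rho$ is positive and non-increasing, $a_i\to\infty$. That is, $\sum\ell_i=\infty$. For $s\in[a_i,a_{i+1}]$ we have $a_i\ge(s-4R_0C_1)_+$, and so
\[
\sum_i\ell_i^p=\frac{1}{4R_0}\sum_i\ell_i^{p-1}(a_{i+1}-a_i)\le\frac{C_1^{p-1}}{4R_0}\int_0^\infty\rho\big(c(s-4R_0C_1)_+\big)^{p-1}ds<\infty .
\]
Take the $i$-th turning pair from Corollary \ref{c.pair}, with the numbers $\rho_i\kappa(ca_i)$ and $\rho_i\lambda(ca_i)$. By \eqref{e.strip}, in the $i$-th strip we have
\[
|\nabla^jK|\le C\,C_1^{-j-2}\,\kappa(ca_i)^2\lambda(ca_i)^j .
\]
In that strip $r(x)\ge c|x|\ge ca_i$. So \eqref{e.goal} holds once $C_1$ is large.
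\end{proof}

\section{Examples and consequences}\label{sec.6}

The metrics of Section \ref{sec.5} were designed to produce explosion. In Subsection \ref{sub.6.1} we show that the same threshold governs negatively curved manifolds in general. Subsection \ref{sub.6.2} compares $p$-completeness with the behaviour of Brownian motion.

\subsection{Negative curvature}\label{sub.6.1}

The next result is a rough path counterpart of Azencott's explosion theorem \cite{Az}. It uses the fact that a long-sided polygon without backtracking develops into a nearly straight path in negative curvature. Hambly and Lyons \cite{HL} exploited this fact in hyperbolic space.

\begin{theorem}\label{t.CH}
Let $M$ be complete and simply connected, with $\Sec\le-\kappa(r)^2$ for a non-decreasing function $\kappa\ge1$. If $\int_0^\infty\kappa^{1-p}dr<\infty$, then $M$ is not $p$-complete.
\end{theorem}

\begin{proof}
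The Hessian of $r$ is non-negative away from $o$. Riccati comparison along the last unit of a radial geodesic therefore gives, for $r>1$,
\[
\operatorname{Hess}r\ge\kappa(r-1)\tanh\big(\kappa(r-1)\big)\,(g-dr^2)\ge\tfrac12\kappa(r-1)\,(g-dr^2).
\]

Fix $s\ge0$ and put $h=\kappa(s)/2\ge1/2$. Consider a unit speed geodesic of length $\ell=4/h$ that starts with $r\ge s+4$ and $\dot r\ge-1/2$. As long as $r>s+1$ we have $\ddot r\ge h(1-\dot r^2)$, and hence
\[
\dot r(t)\ge\tanh\big(ht-\operatorname{artanh}\tfrac12\big).
\]
This lower bound is at least $-1/2$ for $t\le2/h$ and at least $\sqrt3/2$ for $t\ge2/h$. So $r$ never drops by more than $1/h\le2$, and the inequality holds along the whole geodesic. Altogether $r$ increases by at least $(\sqrt3-1)/h\ge\ell/6$. At the end, the velocity makes an angle of at most $\pi/6$ with $\nabla r$. After a turn through at most $\pi/2$ we again have $\dot r\ge-1/2$.

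Let $\mathsf v$ be the cyclic reduction, in the free group, of the word $\mathsf w$ in \eqref{e.word}. It is not empty, because $\mathsf w$ has a non-zero winding number, and its signature is still $1$. Define
\[
s_0=0,\qquad\ell_i=8/\kappa(s_i),\qquad s_{i+1}=s_i+\ell_i/6 .
\]
Then $s_i\to\infty$. Since $s_{i+1}-s_i\le2$, we have $\sum\ell_i^p\le C\int_0^\infty\kappa((s-2)_+)^{1-p}ds<\infty$.

Let the driver be a segment of length $4$ in the direction of the first letter of $\mathsf v$, followed by the loops $\ell_0\mathsf v,\ell_1\mathsf v,\dots$ in $\R^2\subset\R^d$. By Lemma \ref{l.concat} it is a $p$-rough path. Its development is a broken geodesic with turning angles $0$ or $\pi/2$. By induction, every step of the $i$-th loop starts with $r\ge s_i+4$ and $\dot r\ge-1/2$. Thus the development explodes.
\end{proof}

\begin{example}
For $a\ge0$, let $M_a$ be the plane with the rotationally symmetric metric $dr^2+f(r)^2d\theta^2$ of curvature $K=-(1+r^2)^{a/2}$. Then
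\[
M_a\text{ is $p$-complete}\iff a(p-1)\le2 .
\]
The forward implication is Theorem \ref{t.CH}. For the converse, put $k=(1+r^2)^{a/4}$. The function $v=f'/f$ solves $v'=-K-v^2$ and is $O(k)$ for $r\ge1$, so $v^{(j)}=O(k^{j+1})$ there. It follows that $|\nabla^jK|=O(k^{j+2})$. Theorem \ref{t.main} now applies with $m=N-1$ and $\kappa=\lambda=Ck$. In particular, every exponent in $(1,\infty)$ occurs as the threshold for $p$-completeness of some $M_a$.
\end{example}

\subsection{Comparison with Brownian motion}\label{sub.6.2}

A lower bound on the Ricci curvature prevents Brownian motion from exploding. For rough paths, even a lower bound on the sectional curvature does not help.

\begin{example}[Non-negative curvature]\label{ex.convex}
Let $J_n=2^{n+1}$. Take a convex planar region whose boundary is a ray ending at $v_1$, followed by segments $[v_n,v_{n+1}]$ of length $1/n$, with exterior angle $\pi/(2J_n+1)$ at $v_n$. Its double is flat except for cone points at the $v_n$, with cone angles $2\pi J_n/(J_n+\frac12)$. Put $\varepsilon_n=8^{-n}$. Within distance $\varepsilon_n/2$ of $v_n$, replace the cone by a smooth rotationally symmetric cap of non-negative curvature. This gives a complete surface with $K\ge0$.

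Follow the seam to infinity. On reaching distance $\varepsilon_n$ from $v_n$, go $J_n+\frac12$ times around the circle of that radius, and continue along the next edge. This circular arc unrolls to exactly $J_n$ full circles, so the unrolled path leaves it in the direction from which it came. The unrolled path therefore moves alternately forwards and backwards along a line, by amounts $1/n-\varepsilon_n-\varepsilon_{n+1}$, with loops of finite total length in between.

It is thus the sum of a path of finite length and a concatenation of out-and-back segments of lengths $1/(2k)$, $k\ge1$. By Lemma \ref{l.concat} it has finite $p$-variation for $1<p<2$. By Theorem \ref{t.HR}, the surface is not $p$-complete for any $p>1$.
\end{example}

In return, $p$-completeness gives more than the almost sure non-explosion of a single trajectory.

\begin{corollary}
Let $M$ be complete. Suppose that $|\Sec|\le C(1+r)^a$ for some $a<2$, and that $|\nabla\Ric|$ grows at most polynomially in $r$. Then, outside a single null set, the Stratonovich equation $du=B_{\circ dW}(u)$ driven by Brownian motion $W$ has a global solution from every initial frame. This solution is jointly continuous in time and in the initial frame.
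\end{corollary}

\begin{proof}
We may assume that $a\ge0$. Then \eqref{e.class} holds with $m=1$, $\kappa=C'(1+r)^{a/2}$ and $\lambda=C'(1+r)^b$, for some $b\ge1$ and $C'\ge1$. For $2<p<3$, condition \eqref{e.test} reads $(a+b(p-2))(p-1)\le p$. This holds for $p$ close to $2$. Almost surely the Stratonovich lift of $W$ is a $p$-rough path on every bounded interval, and the rough solution is a version of the Stratonovich solution \cite{FV}. Theorem \ref{t.main} gives global existence from every frame. Item 4 of Theorem \ref{t.std}, localised as in Remark \ref{r.loc}, gives continuity.
\end{proof}

\begin{remark}
Like the curvature tests for Brownian motion, Theorem \ref{t.main} decides which \emph{bounds} force non-explosion. For an individual manifold the necessary and sufficient condition is the less explicit Theorem \ref{t.HR}. Example \ref{ex.convex} shows that the two-sided bound on $\Sec$ cannot be weakened to a lower bound. We have not determined whether, for $d\ge4$, it can be weakened to a two-sided bound on $\Ric$.
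\end{remark}

\appendix

\section{Some facts about Besov spaces}\label{app.A}

We use a radial Littlewood--Paley partition of unity. For an integer $k\ge0$ and $0<a<1$, $C^{k,a}$ denotes the usual H\"older space of bounded functions.

\begin{lemma}\label{l.besov}
Let $s\ge0$.
\begin{enumerate}
\item We have Bernstein's inequality $\|D^jf_{[k]}\|_\infty\le C2^{jk}\|f_{[k]}\|_\infty$. Hence $\Bs^s\subset C^j_b$ for integers $j\le s$, and differentiation is bounded from $\Bs^{s+1}$ to $\Bs^s$.
\item If $s<k+a$, then $\|f\|_{\Bs^s}\le C\|f\|_{C^{k,a}}$ and $\|f\tilde f\|_{\Bs^s}\le C\|f\|_{C^{k,a}}\|\tilde f\|_{\Bs^s}$.
\item The operator $(1-\Delta)^{-1}$ is bounded from $\Bs^s$ to $\Bs^{s+2}$.
\item The norm of a function does not change when it is regarded as a function of additional variables.
\item Let $J>s$ be an integer and $\mu\ge1$. If $\|f\|_\infty\le1$ and $\|D^Jf\|_\infty\le\mu^J$, then $\|f\|_{\Bs^s}\le C\mu^s$ when $s>0$, and $\|f\|_{\Bs^0}\le C\log(e\mu)$.
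\end{enumerate}
\end{lemma}

\begin{proof}
Items 1--3 are standard; see \cite[Chapter 2]{BCD} and \cite[Sections 2.3.8, 2.5.7 and 2.8.2]{Tr}. Item 4 holds because the partition is radial. For item 5, sum the bounds $\|f_{[k]}\|_\infty\le C\min\{1,(2^{-k}\mu)^J\}$ against $2^{ks}$.
\end{proof}

\section{Proof of Lemma \ref{l.coord}}\label{app.B}

We use the following form of Anderson's estimate for the harmonic radius \cite{An}. For this local version with derivatives, see \cite{HH} or \cite[Theorem 1.2]{He}.

\begin{theorem}\label{t.harm}
Let $k\ge0$ be an integer, $0<a<1$, and $A,\eta>0$. There is $\delta=\delta(d,k,a,A,\eta)\in(0,1/10]$ with the following property. Let $y$ be a point of a $d$-dimensional Riemannian manifold with metric $g$, not necessarily complete. Suppose that on $B(y,1/4)$ the injectivity radius is at least $1/5$ and $|\nabla^j\Ric|\le A$ for $0\le j\le k$. Then there are harmonic coordinates centred at $y$, with range $\DD_3$, in which the coefficient matrix $G$ of $\delta^{-2}g$ satisfies $\|G-I\|_{C^{k+1,a}(\DD_3)}\le\eta$.
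\end{theorem}

\begin{proof}[Proof of Lemma \ref{l.coord}]
By \eqref{e.norm} we have $\kappa\le1\le\lambda$.

\textbf{Step 1: passing to the tangent space.} Since $|\Sec|\le1$, Rauch's theorem shows that $\exp_x$ is a local diffeomorphism on the unit ball of $T_xM\cong\R^d$, and that it distorts lengths by a factor of at most $6/5$. Equip this ball with the metric $\hat g=\exp_x^*g$.

Let $|y|\le1/4$. The exponential map $\widehat\exp_y$ of $\hat g$ is defined on the ball of radius $1/2$. By Rauch's theorem again it is a local diffeomorphism there, and it distorts lengths by a factor less than $3/2$ when the target carries the Euclidean metric. Lifting straight segments from $y$ gives a continuous right inverse of $\widehat\exp_y$ on $y+\DD_{1/3}$ that sends $y$ to $0$. The ball of radius $1/5$ is mapped into $y+\DD_{1/3}$. By uniqueness of lifts, the right inverse is also a left inverse on that ball. So $\hat g$ has injectivity radius at least $1/5$ at $y$.

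\textbf{Step 2: harmonic coordinates.} Put $k=\max(N-2,0)$ and fix $a\in(p-N,1)$. We have $|\Ric|\le C\kappa^2\le C$. If $1\le j\le k$, then $p\ge3$ and $|\nabla^j\Ric|\le\kappa^2\lambda^j=\lambda^{j+2-p}\le1$. Apply Theorem \ref{t.harm} to $\hat g$ at $0$, with a small $\eta=\eta(d,p)$ to be fixed below. Composing the inverse of the chart with $\exp_x$ gives a local diffeomorphism $F:\DD_3\to B(x,1/2)$. The matrix $G=\delta^{-2}F^*g$ satisfies $\|G-I\|_{C^{k+1,a}}\le\eta$, and $\frac12I\le G\le2I$ if $\eta$ is small.

Fix $\chi\in C_c^\infty(\DD_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\DD_1$. Put $H=\chi(G-I)$ and $\tilde G=I+H$. We claim that
\begin{equation}\label{e.H}
\|H\|_{\Bs^p}\le C .
\end{equation}
This suffices. The matrix $\tilde G^{-1}$ is bounded in $C^{k+1,a}$ and $k+1+a>p-1$, so items 1 and 2 of Lemma \ref{l.besov} then give $\|\Gamma\|_{\Bs^{p-1}}\le C$.

If $p<2$, then \eqref{e.H} is immediate, because $1+a>p$.

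\textbf{Step 3: the case $p\ge2$.} Now $k+1=N-1$. In harmonic coordinates we have \cite{DK}
\[
G^{\mu\nu}\partial_\mu\partial_\nu G_{ij}=-2\Ric_{ij}+Q_{ij}(G,\partial G),
\]
where $Q$ is quadratic in $\partial G$ with coefficients that are smooth functions of $G$. Let $\tilde\chi\in C_c^\infty(\DD_3)$ be equal to $1$ on $\DD_2$. Then
\begin{equation}\label{e.ell}
(1-\Delta)H=\tilde\chi\,(G^{-1}-I)^{\mu\nu}\partial_\mu\partial_\nu H+2\chi\Ric+\mathcal E .
\end{equation}
Here $\mathcal E$ is supported in $\DD_2$ and involves only $G$ and $\partial G$. It is therefore bounded in $C^{N-2,a}$, and hence in $\Bs^{p-2}$.

The Christoffel symbols of $G$ are bounded in $C^{N-2}$. Converting covariant derivatives to partial derivatives, and using $\lambda\ge1$ and $\delta\le1$, we find
\[
\|\chi\Ric\|_\infty\le C\kappa^2,\qquad\|D^{N-1}(\chi\Ric)\|_\infty\le C\kappa^2\lambda^{N-1}.
\]
Since $N-1>p-2$, item 5 of Lemma \ref{l.besov} bounds $\|\chi\Ric\|_{\Bs^{p-2}}$ by $C\kappa^2\lambda^{p-2}$ if $p>2$, and by $C\kappa^2\log(e\lambda)$ if $p=2$. As $\kappa\le1$, in both cases this is at most $C\Lambda_p(\kappa,\lambda)=C$.

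Applying items 1--3 of Lemma \ref{l.besov} to \eqref{e.ell} now gives
\[
\|H\|_{\Bs^p}\le C\eta\,\|H\|_{\Bs^p}+C,
\]
with $C$ independent of small $\eta$. The norm is finite because $H$ is smooth and compactly supported. Fixing $\eta$ so that $C\eta\le1/2$ proves \eqref{e.H}.
\end{proof}

\end{document}
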